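\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\pd}{\dim_{\mathrm{P}}}
\newcommand{\ubd}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\uid}{\overline{\dim}_{\,\theta}}
\newcommand{\upd}{\overline{\dim}^{\Phi}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[A short proof of the intermediate dimension formula]{A short proof of the intermediate dimension formula for infinitely generated attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

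\begin{document}

\begin{abstract}
Banaji and Fraser proved that each upper intermediate dimension of the limit set of an infinite conformal iterated function system is the larger of two numbers: the Hausdorff dimension of the limit set, and the corresponding intermediate dimension of the fixed points. We give a short, self-contained proof of their theorem, including its versions for the box, packing and $\Phi$-intermediate dimensions. Beyond Bowen's formula, both inequalities come from one explicit cover, which is available for arbitrary contractions. There is no induction and no passage to an iterate of the system, and the cone condition is not needed.
\end{abstract}

\keywords{infinite iterated function system, intermediate dimensions, box dimension, Bowen's formula, inhomogeneous attractor}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The limit set $F$ of a countable family of conformal contractions $S_i \colon X \to X$ can look much larger at a fixed scale than its Hausdorff dimension suggests, because infinitely many tiny pieces $S_i(X)$ may be spread widely through $X$. Mauldin and Urba\'nski made this precise for conformal iterated function systems (CIFSs, see Definition~\ref{cifs}). They established Bowen's formula, which identifies $\hd F$ with the point $h$ at which the pressure becomes negative~\cite[Theorem~3.15]{MU96}. They also showed that the upper box dimension depends on just one further quantity, the upper box dimension of a set $P$ recording the positions of the pieces~\cite[Theorem~2.11]{MU99}. Banaji and Fraser~\cite[Theorem~3.5]{BF} extended the second result to the intermediate dimensions of Falconer, Fraser and Kempton~\cite{FFK} and to the $\Phi$-intermediate dimensions of Banaji~\cite{Ban}. These are defined by covers whose diameters are confined to a prescribed range, and they lie between the Hausdorff and upper box dimensions.

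The proof in~\cite{BF} follows the plan of~\cite{MU99} and has three stages. An induction on scales bounds the dimension of $F$ using points chosen from the cylinders of a deep level~\cite[Theorem~3.2]{BF}. A second induction, on the level, returns to the first level~\cite[Lemma~3.4]{BF}. Finally, different choices of points are compared by means of the cone condition, which limits how many large cylinders can meet a small ball~\cite[Lemmas~2.10, 2.11 and~3.3]{BF}. More recently, Banaji and Rutar~\cite{BR} found an asymptotic formula for the covering numbers of $F$, from which the upper box dimension can be recovered. Their argument also compares different levels and different choices of points.

A parallel theory concerns inhomogeneous attractors, which are generated by finitely many maps together with a condensation set. Fraser~\cite{Fra12} and Burrell~\cite{Bur} bound the upper box dimension of such an attractor by rescaling covers of the condensation set and summing over words of all lengths. The resemblance between the two settings is pointed out in~\cite{BR,Fra24,OR}.

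\subsection{Structure of paper and discussion of results}

Section~\ref{setting} contains the definitions and two standard lemmas. The second of these is Bowen's formula. It is quoted in~\cite{BF}, as is the equality of the packing and upper box dimensions of $F$. We include the classical proofs of both facts, so that no result about infinite systems is assumed.

In Section~\ref{results} we give the new proof of the following result.

\begin{theorem*}[Banaji--Fraser; the full statement is Theorem~\ref{main}]
Let a CIFS have limit set $F$ and set of fixed points $P$. Then
\[ \uid F = \max\{\hd F, \uid P\} \qquad \text{for every } \theta \in [0,1]. \]
\end{theorem*}

All three stages described above are replaced by Theorem~\ref{cover}. For a CIFS, it says that if $A \subseteq X$ meets every $S_i(X)$, then
\[ \uid (F \cup P) \leq \max\{h, \uid A\}. \]
Taking $A=P$ gives the upper bound in the formula, and taking $A=F$ gives the lower bound.

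The cover is built from known ingredients. Summation over words of all lengths is taken from~\cite{Fra12,Bur}. Absorbing small cylinders into a neighbourhood of a cover, and rescaling covers by means of~\eqref{scale}, are taken from~\cite{BF}, which in turn builds on~\cite{MU99}. The saving comes from two observations about the Lipschitz constants $R_w$ of the compositions $S_w$. First, the induction in~\cite{BF} needs $\sum_{w \in I^q} R_w^s<1$, and this is what forces one to a deep level $q$. The explicit cover needs only that $\sum_w R_w^s$, taken over all finite words, is finite, and this holds for the original system whenever $s>h$. Second, the same series pays for covering one point of every large cylinder separately, so there is no need to know how these cylinders are arranged in space.

\section{Setting and preliminaries}\label{setting}

\subsection{Notation and notions of dimension}

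We write $|E|$ for the diameter of $E \subseteq \Rd$, $B(x,r)$ for an open ball, and $\mathcal{L}^d$ for Lebesgue measure. For the Hausdorff, upper box and packing dimensions $\hd$, $\ubd$ and $\pd$ we refer to~\cite{Fal}. Recall that $\pd E$ is the infimum of $\sup_k \ubd E_k$ over countable covers of $E$ by non-empty bounded sets $E_k$.

Call $\Phi \colon (0,1] \to (0,1]$ a \emph{scale function} if $\Phi(\delta)/\delta$ is non-decreasing in $\delta$. Then $\Phi(\delta) \leq \delta$, and
\begin{equation}\label{scale}
\Phi(\delta) \leq R \, \Phi(\delta/R) \qquad \text{whenever } 0<\delta \leq R \leq 1.
\end{equation}

\begin{defn}\label{dimdef}
Let $E \subset \Rd$ be non-empty and bounded. Its \emph{upper $\Phi$-intermediate dimension} $\upd E$ is the infimum of the numbers $s \geq 0$ with the following property: given $\epsilon>0$, for all sufficiently small $\delta$ there is a cover $\{U_j\}$ of $E$ with $\Phi(\delta) \leq |U_j| \leq \delta$ and $\sum_j |U_j|^s \leq \epsilon$.
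\end{defn}

Clearly $\upd$ is monotone under inclusion and $\hd E \leq \upd E$. For $\theta \in (0,1]$, the scale function $\Phi(\delta)=\delta^{1/\theta}$ gives the \emph{upper $\theta$-intermediate dimension} $\uid$, which is $\ubd$ when $\theta=1$. By convention $\overline{\dim}_{\,0}=\hd$. The \emph{monotonically admissible} functions of~\cite{BF} are positive functions, defined near $0$, for which $\Phi(\delta)/\delta$ decreases to $0$ as $\delta \to 0^+$. Holding this ratio constant to the right of some small $\delta$ produces a scale function with the same dimension, so they too are included.

It is convenient to allow the covering sets to be too large by a constant factor. With $\Phi$ fixed, a \emph{$(\delta,C)$-cover} of $E$ is a countable family of pairs $(U_j,r_j)$ such that
\[ E \subseteq \bigcup_j U_j, \qquad \Phi(\delta) \leq r_j \leq \delta, \qquad |U_j| \leq C r_j. \]
Its \emph{$s$-cost} is $\sum_j r_j^s$.

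\begin{lma}\label{slack}
Let $E \subset \Rd$ be non-empty and bounded, and let $s>0$.
\begin{enumerate}
\item\label{slack1} If $\upd E<s$ and $C$ is large enough, then for every $\delta \in (0,1]$ there is a $(\delta,C)$-cover of $E$ with $s$-cost at most $1$.
\item\label{slack2} If there are constants $B,C$ such that for every $\delta \in (0,1]$ there is a $(\delta,C)$-cover of $E$ with $s$-cost at most $B$, then $\upd E \leq s$.
\end{enumerate}
\end{lma}

\begin{proof}
\eqref{slack1} For $\delta$ below some $\delta_0>0$, use Definition~\ref{dimdef} with $r_j=|U_j|$. For $\delta \geq \delta_0$, use the single pair $(E,\delta)$. Any $C \geq \max\{1,|E|/\delta_0\}$ will do.

\eqref{slack2} Cover each $U_j$ by $N$ balls of diameter $r_j$, where $N$ depends only on $C$ and $d$. For $t>s$, the $t$th powers of all these diameters sum to at most $NB\delta^{t-s}$, which tends to $0$ with $\delta$.
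\end{proof}

\subsection{Infinite iterated function systems and pressure functions}

Let $X \subset \Rd$ be compact and connected, with $|X|>0$. An \emph{infinite iterated function system (IIFS)} is a countable family $\{S_i \colon X \to X\}_{i \in I}$ of maps with a common Lipschitz constant $\rho \in (0,1)$. Let $I^*$ be the set of finite words over $I$, \emph{including the empty word} $\varnothing$. For $w=i_1 \cdots i_n$ put $S_w \coloneqq S_{i_1} \circ \cdots \circ S_{i_n}$, with $S_\varnothing$ the identity, and let $R_w$ be the least Lipschitz constant of $S_w$ on $X$. Thus $R_\varnothing=1$, $R_w \leq \rho^n$ and $|S_w(X)| \leq R_w|X|$. For $\omega \in I^\N$, with prefixes $\omega|_n$, the cylinders $S_{\omega|_n}(X)$ decrease to a point $\pi(\omega)$. The map $\pi$ is continuous, and the \emph{limit set} is $F \coloneqq \pi(I^\N)$. Note that $S_i(F) \subseteq F$ for every $i$. For $s>0$ write
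\[ \phi_n(s) \coloneqq \sum_{w \in I^n} R_w^s, \qquad Z(s) \coloneqq \sum_{w \in I^*} R_w^s = \sum_{n=0}^\infty \phi_n(s). \]

\begin{defn}\label{cifs}
An IIFS is a \emph{conformal iterated function system (CIFS)} if the following conditions hold.
\begin{enumerate}
\item (Open set condition) The interior $U$ of $X$ is non-empty, and the sets $S_i(U)$ are pairwise disjoint subsets of $U$.
\item (Conformality) For some bounded, connected, open set $V \supset X$, each $S_i$ extends to a $C^1$ diffeomorphism of $V$ onto an open subset of $V$, whose derivative $S_i'|_x$ at every $x \in V$ is a similarity of ratio at most $\rho$.
\item (Bounded distortion) There is a constant $K$ with $\|S_w'|_y\| \leq K\|S_w'|_x\|$ whenever $w \in I^*$ and $x,y \in V$.
\end{enumerate}
\end{defn}

The definition in~\cite{BF} also asks for a cone condition and for H\"older continuous derivatives. We use neither. The \emph{pressure function} of a CIFS and its critical value are
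\[ \overline{P}(t) \coloneqq \lim_{n \to \infty} \frac1n \log \phi_n(t), \qquad h \coloneqq \inf\{\, t>0 : \overline{P}(t)<0 \,\}. \]
In~\cite{BF} the sum $\phi_n$ runs over distinct maps rather than words. By the open set condition this makes no difference.

The next lemma is Bowen's formula~\cite[Theorem~3.15]{MU96}, in the form we need. The proof is the usual volume argument for finite systems, as in~\cite{Hut}.

\begin{lma}\label{bowen}
For any CIFS, $\hd F=h$, and $Z(t)<\infty$ for all $t>h$.
\end{lma}

\begin{proof}
Put $a_w \coloneqq \inf_{x \in V} \|S_w'|_x\|>0$. The chain rule gives $a_{vw} \geq a_v a_w$, and $a_w \leq \rho^n$ for $w \in I^n$. There is a constant $L$ such that any $x,y \in X$ are joined in $V$ by a path of length at most $L\|x-y\|$. Indeed, a segment works if $\|x-y\|<\operatorname{dist}(X,\Rd \setminus V)$, and for the other pairs it suffices that the path metric of $V$ is continuous, hence bounded on $X \times X$. Integrating along these paths gives
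\begin{equation}\label{distortion}
R_w \leq D a_w \qquad \text{for all } w \in I^*, \text{ where } D \coloneqq KL.
\end{equation}

\textbf{Claim:} If $s>\hd F$ then $\sum_{w \in I^n} a_w^s \leq 1$ for every $n \in \N$.

\textbf{Proof of claim:} Otherwise some finite $J \subseteq I^n$ has $\sum_{w \in J} a_w^s>1$. Let $\nu$ be the Bernoulli probability measure on $J^\N \subseteq I^\N$ with weights proportional to $a_w^s$, and let $\mu \coloneqq \nu \circ \pi^{-1}$. The sequences beginning with a given $v \in J^*$ have $\nu$-measure at most $a_v^s$.

Fix a ball $B(x,r)$ with $r<1$, and cut each sequence in $J^\N$ at its shortest prefix $v \in J^*$ with $a_v \leq r$. These words satisfy $a_v>cr$, where $c \coloneqq \min_{w \in J} a_w$. None is a prefix of another, so the sets $S_v(U)$ are pairwise disjoint, and each has volume at least $(cr)^d \mathcal{L}^d(U)$. If $S_v(X)$ meets $B(x,r)$ then $S_v(U) \subseteq B(x,(1+D|X|)r)$ by~\eqref{distortion}. Comparing volumes, this happens for at most $M$ of the words $v$, with $M$ independent of $x$ and $r$. Hence $\mu(B(x,r)) \leq Mr^s$. Since $\mu$ is supported on the compact set $\pi(J^\N) \subseteq F$, the mass distribution principle~\cite[Section~4.1]{Fal} gives $\hd F \geq s$. This contradiction proves the claim.

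If $t>s>\hd F$, then the claim and~\eqref{distortion} give
\[ \phi_n(t) \leq \rho^{n(t-s)} \phi_n(s) \leq D^s \rho^{n(t-s)}. \]
Thus $Z(t)<\infty$ and $\overline{P}(t)<0$ for all $t>\hd F$, and so $h \leq \hd F$. Conversely, if $\overline{P}(t)<0$ then the level-$n$ cylinders cover $F$ and $\sum_{w \in I^n} |S_w(X)|^t \leq |X|^t \phi_n(t) \to 0$. Therefore $\hd F \leq h$.
\end{proof}

\section{Results: dimensions of the limit set}\label{results}

\subsection{A general upper bound}

The following estimate involves no conformality and no separation. The idea is to cover the images of $A$ under all the maps $S_w$ which do not contract below the smallest permitted scale, and then to thicken the cover by that scale.

\begin{thm}\label{cover}
Consider any IIFS with limit set $F$, and any scale function $\Phi$. Let $P=\{\, p_i : i \in I \,\}$, where $p_i \in S_i(X)$, and let $A \subseteq X$ meet $S_i(X)$ for every $i \in I$. If $s>\upd A$ and $Z(s)<\infty$, then
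\[ \upd (F \cup P) \leq s. \]
\end{thm}

\begin{proof}
Choose $C \geq |X|$ as in Lemma~\ref{slack}~\eqref{slack1} for the set $A$. Fix $\delta \in (0,1]$ and put
\[ W \coloneqq \{\, w \in I^* : R_w \geq \Phi(\delta) \,\}, \qquad Q \coloneqq \bigcup_{w \in W} S_w(A) \; \cup \; \{\, p_i : i \in I \cap W \,\}. \]

\emph{Every point of $F \cup P$ is within distance $|X|\Phi(\delta)$ of a point of $Q$.} Consider the cylinders $S_{wi}(X)$ with $w \in W$, $i \in I$ and $wi \notin W$. Each has diameter less than $|X|\Phi(\delta)$, and each meets $S_w(A) \subseteq Q$ because $S_i(X)$ meets $A$. They cover $F$, since the prefixes of an infinite word start at $\varnothing \in W$ and eventually leave $W$. Those with $w=\varnothing$ also contain all the points $p_i$ with $i \notin W$, and the other $p_i$ belong to $Q$.

\emph{The set $Q$ has a $(\delta,C)$-cover with $s$-cost at most $2Z(s)$.} We first cover $S_w(A)$, for $w \in W$, at cost at most $R_w^s$. If $R_w \leq \delta$, use the single pair $(S_w(A),R_w)$. If $R_w>\delta$, take a $(\delta/R_w,C)$-cover $\{(U_j,r_j)\}$ of $A$ with cost at most $1$, and use the pairs $(S_w(U_j \cap A),R_w r_j)$. These are allowed because $|S_w(U_j \cap A)| \leq CR_w r_j$ and, by~\eqref{scale},
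\[ \Phi(\delta) \leq R_w \Phi(\delta/R_w) \leq R_w r_j \leq \delta. \]
For $i \in I \cap W$, use the pair $(\{p_i\},\Phi(\delta))$, which costs at most $R_i^s$. Summing over $w$ and $i$ gives the stated bound.

Now replace each set in this cover of $Q$ by its closed $|X|\Phi(\delta)$-neighbourhood, keeping the associated number $r \geq \Phi(\delta)$. The new diameter is at most $Cr+2|X|\Phi(\delta) \leq 3Cr$. We obtain a $(\delta,3C)$-cover of $F \cup P$ with $s$-cost at most $2Z(s)$, and Lemma~\ref{slack}~\eqref{slack2} completes the proof.
\end{proof}

\subsection{Precise formulae for conformal systems}

We now apply Theorem~\ref{cover} twice.

\begin{thm}\label{main}
Consider a CIFS with limit set $F$. Choose any point $p_i \in S_i(X)$ for each $i \in I$, and let $P \coloneqq \{\, p_i : i \in I \,\}$. Then $h=\hd F$, and
\begin{enumerate}
\item\label{box} $\ubd F=\pd F=\max\{h,\ubd P\}$;
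\item\label{int} $\uid F=\max\{h,\uid P\}$ for every $\theta \in [0,1]$;
\item\label{phi} $\upd F=\max\{h,\upd P\}$ for every scale function $\Phi$, and hence for every monotonically admissible $\Phi$.
\end{enumerate}
\end{thm}

The sets allowed in~\cite[Theorem~3.5]{BF} are the subsets of $\bigcup_i S_i(X)$ having exactly one point in each $S_i(X)$. All of them have the form above, as does the set of fixed points.

\begin{proof}
By Lemma~\ref{bowen}, $h=\hd F$ and $Z(s)<\infty$ for every $s>h$.

\eqref{phi} Theorem~\ref{cover} with $A=P$ applies to every $s>\max\{h,\upd P\}$, so
\[ \upd F \leq \max\{h,\upd P\}. \]
For the reverse inequality, note that $h=\hd F \leq \upd F$, and that $F$ meets every $S_i(X)$ because $S_i(F) \subseteq F$. Hence Theorem~\ref{cover} with $A=F$ applies to every $s>\upd F$, and gives $\upd P \leq \upd F$.

\eqref{int} For $\theta>0$, take $\Phi(\delta)=\delta^{1/\theta}$ in~\eqref{phi}. For $\theta=0$, the assertion is that $\hd F=h$, since $P$ is countable.

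\eqref{box} The formula for $\ubd F$ is the case $\theta=1$ of~\eqref{int}, and $\pd F \leq \ubd F$ by definition. The remaining inequality is due to Mauldin and Urba\'nski~\cite[Theorem~3.1]{MU96}, and follows from a standard category argument. Let $\{E_k\}$ be a countable cover of $F$ by non-empty bounded sets. We may assume that they are closed, as this does not alter their upper box dimensions. The closed sets $\pi^{-1}(E_k)$ cover the completely metrisable space $I^\N$, so by Baire's theorem one of them contains all the sequences beginning with some word $w$. For this $k$ we have $S_w(F) \subseteq E_k$. Being a $C^1$ diffeomorphism on $V$, the map $S_w$ is bi-Lipschitz on the compact set $X$, so $\ubd E_k \geq \ubd F$. Therefore $\pd F \geq \ubd F$.
\end{proof}

\begin{rem}
Conformality and separation enter the proof of~\eqref{phi} only through Lemma~\ref{bowen}. For an arbitrary IIFS, put $h^* \coloneqq \inf\{\, s>0 : Z(s)<\infty \,\}$. The same two applications of Theorem~\ref{cover} then give
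\[ \max\{h^*,\upd F\}=\max\{h^*,\upd P\}. \]
In particular $\upd F=\upd P$ as soon as either number exceeds $h^*$, however the cylinders overlap.
\end{rem}

\end{document}
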